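\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\mf}{\underline{\omega}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
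\newcommand{\sA}{\mathscr{A}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\iso}{\stackrel{\simeq}{\longrightarrow}}

\begin{document}

\title[A short proof of the transformation laws]{A short proof of the
transformation laws of algebraic theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Candelori's theorem identifying the direct image of a
totally symmetric ample sheaf on the universal abelian scheme with the
Schr\"odinger representation, twisted by the dual of the bundle of half-forms.
The proof includes the key formula on which the definition of half-forms rests.
An eigenspace decomposition replaces the representation theory of theta groups,
and the theta multiplier is identified, in all dimensions and for both parities,
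by means of one automorphism of the curve $y^2=x^3-x$.
\end{abstract}
\maketitle

\section{Introduction}

The theta functions of a given type form a vector bundle over the moduli space
of polarized abelian varieties. Their classical transformation laws say that
this bundle has finite monodromy once a factor of weight one half is removed.
The main theorem of Candelori's paper (\cite{C2}, Thm.~4.2.1) is an algebraic
form of these laws: an isomorphism
\[
\cV(\delta)\otimes\Des^*\mf_\Theta^{-1/2}\iso\cJ_{g,\delta},
\]
canonical up to sign, over the stack of abelian schemes with a symmetric theta
structure of even type $\delta$. Here $\cJ_{g,\delta}$ is the bundle of theta
functions, $\cV(\delta)$ is the Schr\"odinger representation and
$\mf_\Theta^{1/2}$ is the bundle of half-forms. Two facts go into this formula.
The first is that $\cJ_{g,\delta}$ is a sum of copies of the line bundle
$\cJ_{g,1}$ of theta functions of degree one. The second, and deeper, is the
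\emph{key formula} $\cJ_{g,1}^{-2}\simeq\cM_\Theta\otimes\mf$, which gives the
weight and the multiplier of that line bundle and is needed even to define
half-forms. In this article we prove both.

In \cite{C2} the first fact is deduced from Moret-Bailly's Stone--von Neumann
theorem over a base and from an equivalence between categories of
representations (\cite{MB}, V.2.4.2 and V.3.2). The second is quoted from
\cite{C1}, Thm.~5.1. That paper starts from the theorem of Faltings and Chai
that $\cJ_{g,1}^{2}\otimes\mf$ is killed by $4$ (\cite{FC}, I.5.1), in the
canonical form given by Polishchuk \cite{P}. It then computes with Picard groups
of moduli stacks, after working out each of the two parities in genus one. None
of these results is used below. From \cite{C1} and \cite{C2} we take only the
constructions of the objects in the statement. Apart from the basic theory of
abelian schemes and their moduli, our one input is the textbook list of
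generators of the group $\Gamma_g(1,2)$.

Section \ref{sec:theta} proves the first fact by splitting the space of theta
functions into eigenspaces for a finite abelian group and writing down the
isomorphism. The device goes back to Mumford (\cite{Eq}, \S1). In the present
situation it makes any classification of representations unnecessary.

Section \ref{sec:half} proves the key formula. The same eigenspace lemma, with
Serre duality, shows that $\cN=\cJ_{g,1}^2\otimes\mf\otimes\cM_\Theta$ has finite
order. This step follows the method of Faltings and Chai (see \cite{P}, \S2), but
it is much easier than their theorem because we need no bound on the order. We
then show that, for $g\geq3$ and even characteristic, a line bundle of finite
order is trivial as soon as one automorphism of one abelian scheme acts trivially
on it (Prop.~\ref{prop:rigid}). For $\cN$ this condition reads
$1\cdot i\cdot(-i)=1$. The remaining cases, genus one included, follow by
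restriction.

The use of automorphisms to detect line bundles is due to Mumford \cite{Pic}.
The result closest to Prop.~\ref{prop:rigid} is Polishchuk's computation \cite{P}
of the torsion in the Picard group of the same stack, and Lemma \ref{lem:group}
is a weak form of the description of the abelianized theta group by Johnson and
Millson \cite{JM}. We give direct proofs of what we need. A rational point and
normality carry the conclusion from $\CC$ to $\ZZ[1/2,i]$, so that we need
neither a compactification nor the irreducibility of the fibers in positive
characteristic. Compatibility with products, which we use for the last step,
also plays a role in \cite{C1}.

The two facts are combined in Section \ref{sec:weil}, which contains the main
theorem (Thm.~\ref{thm:main}) and its formulation in terms of Weil bundles.

\subsection{Notation}
Schemes are separated and locally noetherian, and $2$ is invertible on them. We
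put $R=\ZZ[1/2,i]\subset\CC$, a principal ideal domain. The structure map of any
abelian scheme is written $\pi$, its identity section $e$, and its Hodge bundle
$\mf=\det\pi_*\Omega^1$. An invertible sheaf on an abelian scheme is
\emph{normalized} if it is given a trivialization along $e$. Powers of
invertible sheaves are tensor powers.

\section{Theta structures and eigenspaces}\label{sec:theta}

\subsection{}
Let $\cL$ be a normalized, relatively ample invertible sheaf on an abelian scheme
$A\to S$ of dimension $g$. We recall some standard facts (\cite{AV}, \S\S6, 16,
23; \cite{Eq}, \S\S1, 2, 6). The higher direct images of $\cL$ vanish, and
$\pi_*\cL$ is locally free and commutes with base change. Its rank is the
\emph{degree} of $\cL$. The automorphisms of $\cL$ lying over translations form
the theta group
\[
1\to\GG_m\to G(\cL)\to K(\cL)\to 1,
\]
whose commutator pairing $e_\cL$ on $K(\cL)$ is non-degenerate. This group acts
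on $\pi_*\cL$, with $\GG_m$ acting by scalars. If $\cL$ is symmetric, then
$[n]^*\cL\simeq\cL^{n^2}$, and the normalized isomorphism $[-1]^*\cL\simeq\cL$
restricts on $A[2]$ to a quadratic function $e_*^\cL:A[2]\to\mu_2$, the
\emph{theta characteristic}. The sheaf $\cL$ is \emph{totally symmetric} if
$e_*^\cL=1$.

\begin{lemma}\label{lem:eigen}
Let $\phi:A\to B$ be an isogeny with constant kernel $H$ of order $d$, where $S$
is a scheme over $\ZZ[1/d,\zeta_d]$. Suppose that $\cL=\phi^*\Theta$, and let
$X_h\in G(\cL)(S)$, $h\in H$, be the resulting action of $H$ on $\cL$. Suppose
that for each character $\chi$ of $H$ we are given $Y_\chi\in G(\cL)(S)$ with
$X_hY_\chi=\chi(h)Y_\chi X_h$ for all $h$. Then
\[
\bigoplus_\chi\pi_*\Theta\longrightarrow\pi_*\cL,\qquad
(\theta_\chi)\longmapsto\sum_\chi Y_\chi\,\phi^*\theta_\chi
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The idempotents $\frac1d\sum_h\chi(h)^{-1}X_h$ split $\pi_*\cL$ into eigensheaves.
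Since $\phi$ is a Galois cover with group $H$, the map $\phi^*$ identifies
$\pi_*\Theta$ with the eigensheaf of the trivial character. By the commutation
rule, $Y_\chi$ maps this eigensheaf into that of $\chi$, and $Y_\chi^{-1}$ maps
the latter back.
\end{proof}

\subsection{}\label{sub:stacks}
Let $\sX_{g,1}$ be the stack of pairs $(A,\Theta)$, where $A$ has dimension $g$
and $\Theta$ is normalized, symmetric and relatively ample of degree one. It
carries the invertible sheaf $\cJ_{g,1}=\pi_*\Theta$. It is finite \'etale over
the stack of principally polarized abelian schemes, hence smooth over $\ZZ[1/2]$,
and it is the disjoint union of an even part $\sX^+_{g,1}$ and an odd part
$\sX^-_{g,1}$ (\cite{MB}, VIII.3). A pair is \emph{even} if, on geometric fibers,
$e_*^\Theta$ is trivial on some subgroup of order $2^g$.

Fix a type $\delta=(d_1,\dots,d_g)$, with $2\mid d_1\mid\dots\mid d_g$, and put
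$d=d_1\cdots d_g$. We work over $\ZZ[1/d,\zeta_d]$. The group
$H(\delta)=\prod_j\ZZ/d_j\ZZ$ has the perfect pairing
$\langle x,y\rangle=\prod_j\zeta_d^{-(d/d_j)x_jy_j}$. The Heisenberg group is
$G(\delta)=\GG_m\times H(\delta)\times H(\delta)$, with the law
\[
(c,x,y)(c',x',y')=(cc'\langle x,y'\rangle,\,x+x',\,y+y').
\]
Its \emph{Schr\"odinger representation} $\cV(\delta)$ is the free module of
functions on $H(\delta)$, with basis the delta functions $b_\nu$ and action
\begin{equation}\label{eq:schr}
(c,x,y)\,b_\nu=c\,\langle x,\nu\rangle\,b_{\nu+y}.
\end{equation}
(The matrices written in \cite{C2}, \S4.1 are the transposes of these. We use
\eqref{eq:schr} in order to have a left action; the sheaf is the same.)

A \emph{symmetric theta structure} on a totally symmetric $\cL$ of type $\delta$
is an isomorphism $\beta:G(\cL)\to G(\delta)$ which is the identity on $\GG_m$
and turns the involution induced by $[-1]$ into $(c,x,y)\mapsto(c,-x,-y)$. Let
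$\sA_{g,\delta}(\Theta,\delta)$ be the stack of such triples $(A,\cL,\beta)$, and
let $\cJ_{g,\delta}=\pi_*\cL$, a representation of $G(\delta)$ through $\beta$.

Given a triple, put $X_x=\beta^{-1}(1,x,0)$ and $Y_y=\beta^{-1}(1,0,y)$, so that
\begin{equation}\label{eq:comm}
X_xY_y=\langle x,y\rangle\,Y_yX_x,\qquad \beta^{-1}(c,x,y)=c\,Y_yX_x .
\end{equation}
The $X_x$ lift to $\cL$ the translations by a subgroup $H\simeq H(\delta)$ of $A$.
They are thus a descent datum for $\phi:A\to A/H$, and $\cL=\phi^*\Theta$ for a
normalized, relatively ample $\Theta$ of degree $d/\deg\phi=1$. Because $\beta$
is symmetric, the isomorphism $[-1]^*\cL\simeq\cL$ respects the descent datum, so
$\Theta$ is symmetric. This defines the \emph{descent map}
\[
\Des:\sA_{g,\delta}(\Theta,\delta)\longrightarrow\sX_{g,1},\qquad
(A,\cL,\beta)\longmapsto(A/H,\Theta).
\]
It lands in $\sX_{g,1}^+$, since $e_*^\Theta\circ\phi=e_*^\cL=1$ on $A[2]$ and
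$\phi(A[2])\simeq A[2]/H[2]$ has order $2^g$.

\begin{proposition}\label{prop:split}
The formula $b_\nu\otimes\theta\mapsto Y_\nu\,\phi^*\theta$ defines a
$G(\delta)$-equivariant isomorphism
\[
\cV(\delta)\otimes\Des^*\cJ_{g,1}\iso\cJ_{g,\delta}
\]
over $\sA_{g,\delta}(\Theta,\delta)$, where $G(\delta)$ acts trivially on
$\Des^*\cJ_{g,1}$.
\end{proposition}

\begin{proof}
Each character of $H(\delta)$ is $\langle\,\cdot\,,\nu\rangle$ for exactly one
$\nu$. So for every triple the map is an isomorphism, by \eqref{eq:comm} and
Lemma \ref{lem:eigen}. It is equivariant because
$cY_yX_x\,Y_\nu\phi^*\theta=c\langle x,\nu\rangle Y_{\nu+y}\phi^*\theta$. The
formula involves no choices, so it commutes with base change and with
isomorphisms of triples.
\end{proof}

\section{Theta multiplier bundles and half-forms}\label{sec:half}

\subsection{}\label{sub:mult}
In this section $\sX_{g,1}$ is regarded as a stack over $R$. We first recall the
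definition of the multiplier. Let $V$ be a free $\ZZ/4\ZZ$-module with a
symplectic form $\psi$, and let $q:V/2V\to\ZZ/2\ZZ$ be a quadratic form with
bilinear form $\psi$ modulo $2$. Write $t_v(z)=z+\psi(v,z)v$. Deligne's
\emph{discriminant} (\cite{C1}, \S2) is a character
$\lambda:\Aut(V,\psi,q)\to\mu_4$, defined for every such triple. We use only the
following two properties of it:
\begin{itemize}
\item[(D1)] $\lambda(t_v)=i$ whenever $q(v)=1$;
\item[(D2)] $\lambda(\gamma\oplus\gamma')=\lambda(\gamma)\lambda(\gamma')$ for
orthogonal sums.
\end{itemize}

A pair $(A,\Theta)$ gives a local system of such triples, namely $V=A[4]$ with
$e_{\Theta^4}=i^{\psi}$ and $e_*^\Theta(2a)=(-1)^{q(a)}$. The sign of the
commutator pairing is the usual one: $e_{\Theta^4}(1/4,\tau/4)=i$ on
$\CC/(\ZZ+\tau\ZZ)$ (see \S\ref{sub:an}). The isomorphisms $\alpha$ from
$(A[4],\psi,q)$ to the standard triple of the same parity form a torsor. Its
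push-out along $\lambda$ is a $\mu_4$-torsor, and the associated invertible sheaf
is the \emph{theta multiplier bundle} $\cM_\Theta$ (\cite{C1}, \S3; \cite{C2},
\S3.2). Thus $\cM_\Theta^4$ is trivial. Pull-back by an automorphism $u$ of
$(A,\Theta)$ sends $\alpha$ to $\alpha\circ u$, so it acts on $\cM_\Theta$ by
$\lambda(u|_{A[4]})$. By (D2), the multiplier bundle of a product of pairs is the
tensor product of their multiplier bundles.

\begin{theorem}[Key formula]\label{thm:key}
For every $g\geq1$ the invertible sheaf
$\cN=\cJ_{g,1}^2\otimes\mf\otimes\cM_\Theta$ on $\sX_{g,1}$ is trivial. In other
words, there is an isomorphism
$\kappa:\cJ_{g,1}^{-2}\iso\cM_\Theta\otimes\mf$.
\end{theorem}

The proof is given in \S\ref{sub:proof}, after two preliminary steps.

\subsection{}
The first step is a second application of Lemma \ref{lem:eigen}.

\begin{proposition}\label{prop:torsion}
The sheaf $\cN$ has finite order in $\Pic(\sX_{g,1})$.
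\end{proposition}

\begin{proof}
We must show that $2[\cJ_{g,1}]+[\mf]=0$ in $\Pic\otimes\,\QQ$. Pull-back along a
finite \'etale cover is injective on $\Pic\otimes\,\QQ$, as one sees by taking
norms. Adding a level $4$ structure, we may therefore work with a pair
$(A,\Theta)$ over a smooth quasi-projective $R$-scheme $S$ (\cite{GIT}, \S7.3).
Put $\cJ=\pi_*\Theta$ and
\[
F(m)=[\det R\pi_*\Theta^m]\in\Pic(S)\otimes\QQ,\qquad m\in\ZZ .
\]
On the Grothendieck group of coherent sheaves on $A$, multiplication by
$[\Theta]-1$ lowers the dimension of supports, and so is nilpotent. As $S$ is
regular, $\det R\pi_*$ is a homomorphism on this group. Hence some iterated
difference of $F$ vanishes, and $F$ is a polynomial in $m$.

Let $n$ be a power of $2$ and let $\cL=[n]^*\Theta\simeq\Theta^{n^2}$, so that
$K(\cL)=A[n^2]$. After a finite \'etale cover, $A[n^2]$ is constant and the base
contains a primitive root of unity of order $n^{2g}$. The only obstruction to
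lifting a section $a$ of $A[n^2]$ to $G(\cL)$ is the class of $a^*\cL$. Since
$(a^*\cL)^{n^4}\simeq a^*[n^2]^*\cL\simeq\cO$, this class dies on a
$\mu_{n^4}$-torsor. So after a further finite \'etale cover every $a$ lifts. By
non-degeneracy, every character of $A[n]$ has the form $e_\cL(\,\cdot\,,a)$.
Lemma \ref{lem:eigen}, with $\phi=[n]$, now gives
$\pi_*\cL\simeq\cJ^{\oplus n^{2g}}$ on the cover.

Thus $F(m)=m^g[\cJ]$ when $m$ is a power of $4$, and hence for all $m\in\ZZ$.
By Serre duality $R\pi_*\Theta^{-1}$ is the sheaf $(\cJ\otimes\mf)^{-1}$ placed
in degree $g$. Therefore
\[
(-1)^g[\cJ]=F(-1)=-(-1)^{g}\bigl([\cJ]+[\mf]\bigr).\qedhere
\]
\end{proof}

\subsection{}\label{sub:point}
Let $E$ be the elliptic curve $y^2=x^3-x$ over $R$, and let $P=(0,0)$. The
sheaves $\Theta_+=\cO(P)$ and $\Theta_-=\cO(e)$, once normalized, give an even
pair and an odd pair. Indeed $e_*^{\Theta_+}$ takes the value $-1$ only at $P$,
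and $e_*^{\Theta_-}$ takes it at all three points of order two. The automorphism
$[i]:(x,y)\mapsto(-x,iy)$ fixes $P$ and multiplies $dx/y$ by $i$. We set
\[
o=(E,\Theta_+)^g\in\sX^+_{g,1}(R),\qquad
u=[i]\times1\times\dots\times1\in\Aut(o).
\]

Over $\CC$ we have $E=\CC/\ZZ[i]$ and $P=(1+i)/2$. Let $e_j,f_j$ be the elements
$1,i$ in the $j$-th factor of $H_1(E^g(\CC),\ZZ)=\ZZ[i]^g$. They form a
symplectic basis with $\psi(e_j,f_j)=1$, in which $q(\sum x_je_j+y_jf_j)=\sum
x_jy_j$. The automorphism $u$ acts as the map
\[
s:\quad e_1\longmapsto f_1,\qquad f_1\longmapsto-e_1,
\]
which fixes the other basis vectors. Let $\Gamma=\Gamma_g(1,2)$ be the stabilizer
of $q$ in $\mathrm{Sp}_{2g}(\ZZ)$. The analytification of $\sX^+_{g,1}\otimes_R\CC$
is the quotient stack $[\Gamma\backslash\mathfrak h_g]$ of Siegel space
(\cite{MB}, VIII.3.4), and in this description $u$ is the element $s$ of the
stabilizer of a point above $o$. In particular the smooth $R$-stack
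$\sX^+_{g,1}$ is connected.

\begin{lemma}\label{lem:group}
If $g\geq3$, a character $\chi:\Gamma\to\CC^\times$ with $\chi(s)=1$ is trivial.
\end{lemma}

\begin{proof}
By \cite{Tata}, Ch.~II, Appendix to \S5, Prop.~A4, the group $\Gamma$ is
generated by the matrices
\[
\begin{pmatrix}U&0\\0&{}^tU^{-1}\end{pmatrix},\qquad
\begin{pmatrix}0&-I\\I&0\end{pmatrix},\qquad
\begin{pmatrix}I&B\\0&I\end{pmatrix},
\]
where $U\in\GL_g(\ZZ)$ and $B$ is integral and symmetric with even diagonal.
The character $\chi$ kills the first kind, because $\SL_g(\ZZ)$ is perfect and
$U=\mathrm{diag}(-1,1,\dots,1)$ gives $s^2$. It kills the second matrix, which
is a product of $g$ conjugates of $s$. On the third kind, $\chi$ is a character
of the additive group of integral quadratic forms $\frac12\,{}^tzBz$, invariant
under substitutions in $\GL_g(\ZZ)$. For $k=1,3$ the substitution
$z_2\mapsto z_2+z_k$ takes $z_1z_2$ to $z_1z_2+z_1z_k$. So $\chi$ kills $z_1^2$
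and $z_1z_3$ and, permuting the variables, every monomial.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $g\geq3$ and let $\cF$ be an invertible sheaf of finite order on
$\sX^+_{g,1}$. If $u$ acts trivially on $o^*\cF$, then $\cF$ is trivial.
\end{proposition}

\begin{proof}
Choose a generator $v$ of the $R$-module $o^*\cF$ and a trivializing section $t$
of some power $\cF^n$, $n\geq1$. Multiplying $t$ by a unit of $R$, we may assume
that $o^*t=v^n$. Let $\sT$ be the $\mu_n$-torsor of $n$-th roots of $t$ over the
generic fiber $\sX^+_{g,1}\otimes_R\QQ(i)$.

Since $\mathfrak h_g$ is simply connected, $\sT_\CC^{\rm an}$ is given by a
character $\chi:\Gamma\to\mu_n$, and $u$ acts on its fiber at $o$ by
$\chi(s)^{\pm1}$. That fiber lies in $o^*\cF\otimes_R\CC$, so $\chi(s)=1$. By
Lemma \ref{lem:group}, $\sT_\CC^{\rm an}$ is a disjoint union of $n$ copies of
$[\Gamma\backslash\mathfrak h_g]$. The connected component of $\sT$ through the
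rational point $(o,v)$ is geometrically connected, so its analytification is one
of these copies. This component therefore has degree one, and it defines a
section $w$ of $\cF$ over the generic fiber with $w^n=t$.

Now $\sX^+_{g,1}$ is smooth over $R$, hence normal with dense generic fiber. On
any \'etale chart we have $n\operatorname{div}(w)=\operatorname{div}(t)=0$. So $w$
extends uniquely to a trivializing section of $\cF$ over all of $\sX^+_{g,1}$.
\end{proof}

\subsection{}\label{sub:proof}
We can now identify the multiplier.

\begin{proof}[Proof of Thm.~\ref{thm:key}]
Consider first $\sX^+_{g,1}$ with $g\geq3$. By Props.~\ref{prop:torsion} and
\ref{prop:rigid} it suffices to show that $u^*$ is the identity on $o^*\cN$.
The origin of $E^g$ does not lie on the theta divisor, so evaluation at the origin
is a $u$-invariant isomorphism $o^*\cJ_{g,1}\simeq R$. Thus $u^*$ acts on
$o^*\cJ_{g,1}$ by $1$. It acts on $o^*\mf$ by $i$, and on $o^*\cM_\Theta$ by
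$\lambda(s)$. To find $\lambda(s)$, put $v=e_2+f_2$. The definition of a
transvection gives
\[
t_{v+e_1}\,t_{v-e_1}=t_v^2\,t_{e_1}^2,\qquad
s^{-1}=t_{e_1+f_1}\,t_{e_1}^2 .
\]
The form $q$ takes the value $1$ on $v$, $v\pm e_1$ and $e_1+f_1$. By (D1) the
first identity yields $\lambda(t_{e_1}^2)=1$, and then the second yields
$\lambda(s)=-i$. So $u^*$ acts on $o^*\cN$ by $1^2\cdot i\cdot(-i)=1$.

For any $g\geq1$ and either sign, consider the morphism
\[
\sX^{\pm}_{g,1}\longrightarrow\sX^+_{g+2,1},\qquad
(A,\Theta)\longmapsto(A,\Theta)\times(E,\Theta_\pm)\times(E,\Theta_+).
\]
Each of the three factors of $\cN$ takes products of pairs to tensor products:
this is the K\"unneth formula for $\cJ_{g,1}$, it is clear for $\mf$, and it is
(D2) for $\cM_\Theta$. So the trivial sheaf $\cN$ on the target pulls back to
$\cN$ tensored with an invertible $R$-module. Such a module is free, and the
theorem follows.
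\end{proof}

\begin{remark}
The construction determines $\kappa$ on each of $\sX^\pm_{g,1}$ up to a constant
in $R^\times$. Indeed, let $g\geq3$ and let $t$ be a unit on $\sX^+_{g,1}$ with
$o^*t=1$. The proof of Prop.~\ref{prop:rigid}, with $\cF=\cO$, shows that $t$ has
roots of every order. In a finitely generated field, such as the function field
of a chart, only $1$ has this property. So all units on $\sX^+_{g,1}$ are
constant, and in the other cases $\kappa$ was obtained by restriction.
\end{remark}

A \emph{square root} of $\cM_\Theta\otimes\mf$ is an invertible sheaf together
with an isomorphism from its square to $\cM_\Theta\otimes\mf$. These form a
$\mu_2$-gerbe over $\sX_{g,1}$, and by Thm.~\ref{thm:key} the pair
$(\cJ_{g,1}^{-1},\kappa)$ is a section of this gerbe.

\begin{definition}[\cite{C2}, \S3.3]\label{def:half}
The \emph{bundle of half-forms} $\mf_\Theta^{1/2}$ is the pull-back along this
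section of the universal square root of $\cM_\Theta\otimes\mf$.
\end{definition}

Any other choice of $\kappa$, for example that of \cite{C1}, may be used here.
It changes the squaring isomorphism of $\mf_\Theta^{1/2}$, but neither the
underlying sheaf nor the arguments that follow.

\section{Weil bundles}\label{sec:weil}

\subsection{}
We return to an even type $\delta$ and to the base $\ZZ[1/d,\zeta_d]$. If
$4\nmid d$ we adjoin $i$, which enters the definition of $\cM_\Theta$ and hence
of half-forms. (Prop.~\ref{prop:split} holds without this extension.)

\begin{theorem}[\cite{C2}, Thm.~4.2.1]\label{thm:main}
For every $g\geq1$ and every even type $\delta$, the locally free sheaves of rank
$d$ on $\sA_{g,\delta}(\Theta,\delta)$ appearing below are related by a
$G(\delta)$-equivariant isomorphism
\[
\cV(\delta)\otimes\Des^*\mf_\Theta^{-1/2}\iso\cJ_{g,\delta},
\]
which is canonical up to a factor $\pm1$.
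\end{theorem}

\begin{proof}
By Def.~\ref{def:half} there is an isomorphism of square roots
$\mf_\Theta^{1/2}\simeq(\cJ_{g,1}^{-1},\kappa)$. Two such isomorphisms differ by
a section of $\mu_2$. On the connected stack $\sX^+_{g,1}$, through which $\Des$
factors, this is a single sign. Dualize, pull back by $\Des$, and compose with
the isomorphism of Prop.~\ref{prop:split}.
\end{proof}

\subsection{}
The \emph{metaplectic stack} over $\sA_{g,\delta}(\Theta,\delta)$ is the gerbe of
square roots of $\mf$. Let $\mf^{1/2}$ be its universal square root. The isogeny
$\phi$ of \S\ref{sub:stacks} is \'etale, so $\Des^*\mf\simeq\mf$ canonically.
Hence
\[
\cM^{1/2}:=\Des^*\mf_\Theta^{1/2}\otimes\mf^{-1/2}
\]
is a square root of $\Des^*\cM_\Theta$. The \emph{Weil bundle} is
$\cW_{g,\delta}=\cV(\delta)^\vee\otimes\cM^{1/2}$ (\cite{C2}, \S4.3). The dual of
Thm.~\ref{thm:main} now reads as follows.

\begin{corollary}
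On the metaplectic stack there is an isomorphism
$\cW_{g,\delta}\otimes\mf^{1/2}\simeq\cJ_{g,\delta}^\vee$, canonical up to sign.
Since $\cJ_{g,\delta}^\vee\otimes\mf^{-1/2}$ does not involve $\beta$, the Weil
bundle descends to the metaplectic stack of pairs $(A,\cL)$.
\end{corollary}

\subsection{Analytic theory}\label{sub:an}
We end by writing out the isomorphism for $g=1$ and $\delta=(m)$, with
$\zeta_m=e^{2\pi i/m}$. The sections of $\cL$ on $\CC/(\ZZ+\tau\ZZ)$ are the
entire functions with $f(z+1)=f(z)$ and
$f(z+\tau)=e^{-\pi im\tau-2\pi imz}f(z)$. A symmetric theta structure is given by
\[
X_1f(z)=f(z-1/m),\qquad Y_1f(z)=e^{\pi i\tau/m+2\pi iz}f(z+\tau/m).
\]
These operators lie over the translations by $1/m$ and $-\tau/m$, and they
satisfy $X_1Y_1=\zeta_m^{-1}Y_1X_1$. Hence $e_\cL(1/m,\tau/m)=\zeta_m$, which for
$m=4$ is the sign used in \S\ref{sub:mult}. The invariants of $X_1$ are spanned by
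$\phi^*\theta=\sum_{n\in\ZZ}e^{\pi imn^2\tau+2\pi imnz}$, and the map of
Prop.~\ref{prop:split} is
\[
b_\nu\otimes\theta\longmapsto
\sum_{r\equiv\nu\ (\mathrm{mod}\ m)}e^{\pi ir^2\tau/m+2\pi irz}.
\]
The basis of the Schr\"odinger representation is thus sent to the classical
theta functions of level $m$.

\end{document}
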